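\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\im{\operatorname{Im}}

\begin{document}

\title{Which triangles tile a convex polygon with similar copies?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laczkovich proved that for $N\ge 25$, $N\ne 30,42$, at most three triangles with
angles in $\qq\pi$ tile the regular $N$-gon with similar copies. We treat the
same problem for every convex polygon $P$ with algebraic vertices and every
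triangle $T$, and give a necessary and sufficient condition for $T$ to tile $P$.
Apart from a count of angles, it requires only that each Galois conjugate of $P$
bound a branched disc with large enough angles. Consequently the existence of a
tiling is decidable, and the finite list of tiles of $P$ with angles in $\qq\pi$
can be computed. For regular polygons the condition is arithmetical, and we solve
it for every $N$.
\end{abstract}

\section{Introduction}

Throughout, ``$T$ tiles $P$'' means that the polygon $P$ is a finite union of
triangles similar to $T$, mirror images included, with disjoint interiors. A
triangle is \emph{rational} if its angles belong to $\qq\pi$. We write $R_N$ for
the regular $N$-gon and $\de_N=\pi-2\pi/N$ for its angle.

Laczkovich \cite[Theorem 1]{L3} proved that if $N\ge 25$, $N\ne 30,42$, and a
rational triangle tiles $R_N$, then its angles are
\begin{equation}\label{three}
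\Big(\frac{\de_N}{2},\frac{\de_N}{2},\frac{2\pi}{N}\Big),\qquad
\Big(\frac{\de_N}{2},\frac{\pi}{N},\frac{\pi}{2}\Big)\qquad\text{or}\qquad
\Big(\de_N,\frac{\pi}{N},\frac{\pi}{N}\Big).
\end{equation}
His proof rests on two necessary conditions, called (K) and (E). He left open
whether they are sufficient, and whether the third triangle always tiles $R_N$.
The tiles of the square were determined by Laczkovich \cite{L1} and Szegedy
\cite{Sz}, and the right triangles tiling $R_N$ by Laczkovich and Vasenov
\cite{LV}. Every $R_N$ has infinitely many tiles \cite{L2}.

Here we replace $R_N$ by a convex polygon, drop the rationality of the angles,
and obtain a condition which is both necessary and sufficient.

\subsection{Main results}

Let $T$ have vertices $0,1,z$, where $\im z>0$, and angles $\al,\be,\ga$ at these
vertices. We assume that $T$ is \emph{algebraic}; that is, $z$ is an algebraic
number. By \cite{L1}, this holds for every triangle that tiles a polygon with
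algebraic vertices. Put
$$K=\qq(|z|^2,|z-1|^2),\qquad L=K+Kz=\qq(z,\bar z),$$
so that $K=L\cap\rr$. Let $\Sigma$ be the set of embeddings $\si\colon K\to\rr$
under which $|z|^2$ and $|z-1|^2$ remain positive.

We call $\si\in\Sigma$ \emph{Euclidean} if it extends to a nonreal embedding of
$L$. In that case let $z_\si$ be the image of $z$ under the extension with
$\im z_\si>0$, and let $\al_\si,\be_\si,\ga_\si$ be the angles of the triangle
$0,1,z_\si$. Otherwise put $z_\si=i$. In both cases we extend $\si$ to $L$ by
$$\si(x+yz)=\si(x)+\si(y)z_\si\qquad(x,y\in K).$$
This map preserves collinearity, noncollinearity and parallelism. Applying it to
the vertices of a closed polygon $\Ga$ we get the \emph{conjugate} $\si(\Ga)$,
which may cross itself. The use of conjugates in tiling problems comes from
\cite{L1}.

If $T$ is rational, then $L=\qq(e^{2i\al},e^{2i\be})$ and every $\si$ is
Euclidean. The triples $(\al_\si,\be_\si,\ga_\si)/\pi$ are then those triples
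$(\{k\al/\pi\},\{k\be/\pi\},\{k\ga/\pi\})$, with $k$ prime to the denominators,
whose sum is $1$.

A direction is \emph{admissible} if it is an integer combination of $\al,\be,\ga$.
A \emph{copy} is a triangle similar to $T$, with labelled angles, vertices in $L$
and sides of admissible directions. It is the image of $T$ under
$w\mapsto\mu w+\nu$ or $w\mapsto\mu\bar w+\nu$, where $\mu=tz^a(1-z)^b$ with
$t\in K$ and $a,b\in\zz$. The determinant of this map is $\pm|\mu|^2$, and
$\si(|\mu|^2)>0$. Thus \emph{every $\si\in\Sigma$ preserves the orientation of
every copy.}

A \emph{fan} with centre $O$ is a sequence of positively oriented copies
$Ow_0w_1$, $Ow_1w_2,\dots,$ $Ow_{n-1}w_n$. Its \emph{vector} $(p,q,r)$ counts the
angles $\al,\be,\ga$ at $O$, and its \emph{angle} is $p\al+q\be+r\ga$. Its
\emph{$\si$-angle} is the sum of the angles of the conjugate triangles at
$\si(O)$. For Euclidean $\si$ this equals $p\al_\si+q\be_\si+r\ga_\si$.

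A \emph{membrane} spanned by a closed polygon $\Ga$ is a triangulated closed disc
$S$ with a continuous map $S\to\cc$ which is affine, injective and orientation
preserving on each triangle, and which runs along $\Ga$ on $\partial S$. The last
requirement means that certain points, the \emph{corners}, divide $\partial S$
into arcs mapped homeomorphically onto the successive sides of $\Ga$. The
\emph{angle} at a point of $S$ is the total angle around it, measured in $\cc$.
At an interior point it is a positive multiple of $2\pi$. (Curves bounding such
branched discs were studied by Titus \cite{T}.)

\begin{theorem}\label{main}
Let $T$ be an algebraic triangle, and let $P$ be a convex polygon with vertices
$V_1=0$, $V_2=1$, $V_3,\dots,V_N$ in positive order. Then $T$ tiles $P$ if and
only if $V_1,\dots,V_N\in L$ and there are fans $F_1,\dots,F_M$ $(M\ge N)$ with
the following properties.
\begin{enumerate}
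\item[{\rm (E)}] For $j\le N$, the fan $F_j$ has centre $V_j$, begins with the
side $V_jV_{j+1}$, and has the same angle as $P$ at $V_j$. For $j>N$, its angle is
$\pi$ or $2\pi$. The sum of the vectors of $F_1,\dots,F_M$ is a multiple of
$(1,1,1)$.
\item[{\rm (M)}] For every $\si\in\Sigma$, the polygon $\si(P)$ spans a membrane,
with corners $a_1,\dots,a_N$ and distinct interior points $a_{N+1},\dots,a_M$,
such that the angle at each $a_j$ is at least the $\si$-angle of $F_j$.
\end{enumerate}
\end{theorem}

No compatibility is required between the membranes of different conjugates. This
makes the condition effective, and gives a counterpart of Laczkovich's theorem
for every convex polygon with algebraic vertices.

\begin{cor}\label{alg}
There are algorithms which, given a convex polygon $P$ with algebraic vertices,
\begin{enumerate}[{\rm (i)}]
\item decide whether a given algebraic triangle tiles $P$;
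\item list all rational triangles that tile $P$. This list is finite.
\end{enumerate}
\end{cor}

\begin{remark}
Condition (M) is open. So if $T$ tiles $P$, then it tiles every polygon with the
same angles and with vertices in $L$ whose conjugates are close enough to those
of $P$. For instance, a tile of $R_N$ tiles every equiangular $N$-gon whose sides
are rational and close to $1$.

Our proof of sufficiency works for every simple polygon, but the proof of
necessity uses convexity. We prove nothing about nonalgebraic triangles.
\end{remark}

\subsection{Regular polygons}

Let $\zeta=e^{2\pi i/N}$. If $\zeta\in L$, then $L=K(\zeta)$, so all real
embeddings of $K$ belong to $\Sigma$ and are Euclidean. Then only the vectors of
the fans matter, and (E) is Condition (E) of \cite{L3}. We write
$s_j^\si\pi=p_j\al_\si+q_j\be_\si+r_j\ga_\si$.

\begin{lemma}\label{KEB}
An algebraic triangle $T$ tiles $R_N$ if and only if $\zeta\in L$ and there are
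vectors $(p_j,q_j,r_j)$ satisfying {\rm (E)} such that, for every $\si\in\Sigma$,
\begin{enumerate}
\item[{\rm (K)}] $\si(\zeta)=\zeta^{k_\si}$ with $0<k_\si<N/2$, and
$s_j^\si=1-2k_\si/N$ for $j\le N$;
\item[{\rm (B)}] $\sum_{j>N}\big(\lceil s_j^\si/2\rceil-1\big)\le k_\si-1$.
\end{enumerate}
The vectors at the vertices of any tiling of $R_N$ have these properties.
\end{lemma}

For rational triangles, (K) is Condition (K) of \cite{L3}. Thus the inequality (B)
is exactly what has to be added to Laczkovich's two conditions. As in \cite{Sz}, a
real algebraic number is \emph{totally positive} if all its real conjugates are
positive.

\begin{theorem}\label{reg}
Let $N\ge3$. A triangle tiles $R_N$ if and only if one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item It has an angle $\de_N$ or $2\pi/N$, and the ratio of the two sides
enclosing this angle is totally positive.
\item Its angles are $\de_N/2$, $\pi/N$, $\pi/2$.
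\item Its angles are proportional to the first triple in a row of
Table \ref{yes} belonging to $N$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|l|l|l|l}
$N$ & $T$ and its conjugates & $k_\si$ & vectors for $j>N$ & sum in (B)\\ \hline
4 & (2,1,5), (2,5,1) & 1,1 & $2\times$(0,3,1), $2\times$(0,1,3) & 0,0\\
4 & (3,4,5), (3,8,1) & 1,1 & $2\times$(0,3,0), $2\times$(0,1,4) & 0,0\\
4 & (3,1,8), (3,5,4) & 1,1 & $2\times$(0,4,1), $2\times$(0,0,3) & 0,0\\
9 & (7,6,5), (5,12,1), (1,6,11) & 1,2,4 & $5\times$(0,3,0), $3\times$(0,1,6) & 0,0,3\\
12 & (5,3,4), (1,3,8) & 1,5 & $6\times$(0,4,0), $8\times$(0,0,3) & 0,0\\
14 & (6,3,5), (4,9,1), (2,1,11) & 1,3,5 & $8\times$(0,3,1), $4\times$(0,1,5) & 0,0,4\\
18 & (4,2,3), (2,1,6), (1,5,3) & 1,5,7 & $12\times$(0,3,1), $8\times$(0,0,3) & 0,0,0\\
20 & (9,3,8), (7,9,4), (3,1,16), (1,7,12) & 1,3,7,9 & $10\times$(0,4,1), $6\times$(0,0,5) & 0,0,6,6\\
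24 & (11,5,8), (7,1,16), (5,11,8), (1,7,16) & 1,5,7,11 & $6\times$(0,8,1), $14\times$(0,0,3) & 0,0,6,6\\
30 & (7,3,5), (4,6,5), (2,3,10), (1,9,5) & 1,7,11,13 & $12\times$(0,5,0), $20\times$(0,0,3) & 0,0,0,12
\end{tabular}
\caption{the sporadic tiles}\label{yes}
\end{table}

\begin{cor}\label{rat}
The rational tiles of $R_N$ are the three triangles \eqref{three}, those of
Table \ref{yes}, and those with the following ratios of angles:
\begin{align*}
N=3,6:&\quad 1:4:7,\quad 1:10:19,\quad 7:10:13; & N=4:&\quad 1:5:6;\\
N=5:&\quad 1:3:6,\quad 1:11:18; & N=10:&\quad 1:2:7,\quad 6:7:17.
\end{align*}
In particular, there are exactly three of them for every $N>30$.
\end{cor}

The triangle $10:5:6$ satisfies (K) and (E) for $N=42$ \cite[Remark 10]{L3}, but
it does not tile $R_{42}$. So (B) cannot be omitted.

For Theorem \ref{reg} we use two results of \cite{L3}. One is the theorem quoted
above, whose proof includes a computer search. The other is
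\cite[Theorem 2]{L3}: if $N\ne6$, then in a tiling of $R_N$ by a rational
triangle at most two pieces meet at each vertex of $R_N$. Theorem \ref{main} and
Corollary \ref{alg} do not depend on \cite{L3}.

\subsection{Further lemmas}

We often use that $K$ is dense in $K\otimes\rr$. In particular, elements of $K$
and of $L$ can be found with all their conjugates near prescribed values. Call
$r\in K$ \emph{$\Sigma$-positive} if $\si(r)>0$ for every $\si\in\Sigma$.

\begin{lemma}\label{par}
If $r$ is $\Sigma$-positive, then $T$ tiles the parallelogram spanned by $r$ and
$z$.
\end{lemma}

\begin{lemma}\label{rect}
Let $\Ga$ be a closed polygon with vertices in $L$, whose sides are alternately
parallel to $1$ and $z$. Suppose that $\si(\Ga)$ spans a membrane for every
$\si\in\Sigma$. Then the winding number of $\Ga$ is, almost everywhere, a finite
sum of indicator functions of parallelograms homothetic to those of
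Lemma \ref{par}.
\end{lemma}

The next lemma is a variant of \cite[Lemma 11]{L3}.

\begin{lemma}\label{gap}
Let $m$ be even, $x\in\qq\setminus\zz$ and $t\le2/3$. Suppose that $\{kx\}<t$ for
every $k\equiv1\pmod m$ prime to the denominator of $x$. Let $n$ be the
denominator of $mx$. If $t\le1/3$, then $n=1$. If $t\le1/2$, then $n\mid3$. If
$m=6$, then $n\in\{1,2,5\}$.
\end{lemma}

In a membrane, the number of preimages of a generic point is the winding number
of the boundary. If there are $N$ corners and $A(a)$ is the angle at $a$, then
Euler's formula gives
\begin{equation}\label{GB}
\sum_{\text{corners}}A(a)+\sum_{\text{other }a\in\partial S}(A(a)-\pi)
+\sum_{a\notin\partial S}(A(a)-2\pi)=(N-2)\pi .
\end{equation}
We need two simple operations.

\begin{lemma}\label{cone}
Let $S$ be a membrane spanned by $\Ga$.
\begin{enumerate}[{\rm (i)}]
\item Suppose that the angle at $a\in S$ exceeds $2\pi n$, where $n\ge1$. Then $S$
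can be altered near $a$ so that this angle drops by $2\pi n$, a new interior point
of angle $2\pi(n+1)$ appears, and the other angles are unchanged.
\item If three consecutive vertices $A,B,C$ of $\Ga$ are collinear and $A\ne C$,
then the polygon obtained by omitting $B$ also spans a membrane.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a small polygonal sector at $a$ of angle $2\pi n+\ep$. The images of its
two radii enclose an angle $\ep$. Choose a point inside this angle, very near its
apex, and replace the sector by the cone from this point over the boundary of the
sector. All triangles of the cone are positively oriented, and the angles are as
stated.

(ii) If $B$ lies between $A$ and $C$, there is nothing to do. Otherwise glue the
shorter of the two boundary arcs starting at $B$ to the part of the longer one
that has the same image.
\end{proof}

By (i), we may always assume that the angle is $\pi$ at all boundary points other
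than the corners.

Theorem \ref{main} is proved in Sections 2 and 3, and its consequences in
Sections 4--7. The proofs of Lemmas \ref{par}--\ref{gap} do not depend on these
sections, and are given at the end.

\section{Proof of Theorem \ref{main}: necessity}

We use the following results of \cite{L1}. Let a polygon be dissected into
triangles, and let $F$ be the field generated by the cotangents of their angles.
If the polygon is convex, then it is similar to a polygon with vertices in $F^2$.
In any case, the coordinates of the vertices of the triangles lie in the field
generated over $F$ by the coordinates of the vertices of the polygon.

Fix a tiling of $P$. One piece has a side on the real axis, and we can reach any
piece from it by crossing common segments. So all sides have admissible
directions. After the affine map $x+yz\mapsto(x,y)$ all slopes lie in
$K\cup\{\infty\}$, hence all cotangents lie in $K$, while $V_1,V_2$ become $(0,0)$
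and $(1,0)$. By the results quoted, all vertices of the tiling belong to $L$. Thus
the pieces are copies.

Let $V_{N+1},\dots,V_M$ be the other vertices of the pieces. The pieces with a
vertex at $V_j$, dilated from $V_j$ by suitable elements of $K$, form a fan $F_j$,
and (E) holds. These dilations do not change the angles of the conjugate triangles.

Fix $\si\in\Sigma$. We glue the conjugates of the pieces into a membrane. In the
original tiling, bend each side of each piece slightly into the piece, and each
side of $P$ slightly outwards, keeping the endpoints fixed. The sphere is now
divided into the pieces, an outer face, and some thin open discs, which we call
\emph{cracks}. The sides bounding a crack come from a single line, and at most one
of them is a side of $P$.

Subdivide the conjugate of each side at all the points $\si(V_j)$ lying on it, and
copy this subdivision to the bent side. The conjugate of the boundary of a crack
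is a closed walk on a line. By successively cancelling consecutive opposite steps,
we match its steps in opposite pairs. The pairs can be joined by disjoint arcs
inside the crack.

Glue the conjugate pieces and the outer face along all these pairs. We obtain a
closed oriented surface $Z$. Its dual graph has just been drawn on the sphere
without crossings and with the correct cyclic orders, so each component of $Z$ is a
sphere. A component not containing the outer face would consist of positively
oriented triangles whose boundaries cancel. Their total area would be zero, which
is absurd. Hence $Z$ is a single sphere, and its vertices correspond to the regions
of the drawing. In particular, all the angles situated at $V_j$ in the tiling are
situated at one point of $Z$.

We claim that no two boundary points of the outer face are identified in $Z$. No
three vertices of $\si(P)$ are collinear. So two such points would be inner points
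of two nonadjacent sides, lying over the crossing point of these sides. The lines
of two nonadjacent sides of $P$ do not meet in $P$, and hence the crossing point is
not one of the $\si(V_j)$. Going around the point of $Z$ in question, we therefore
meet each face at an inner point of a side, and all these sides belong to the same
crack. But a crack is bounded by at most one side of $P$. This proves the claim.

Removing the outer face, we get a membrane spanned by $\si(P)$. Each $F_j$ is
attached to one of its points, which is the $j$th corner if $j\le N$. The angle at
any point is at least the sum of the $\si$-angles of the fans attached to it.

Finally we treat the indices $j>N$ one by one. The $\si$-angle of $F_j$ is $s\pi$
with a positive integer $s$. If $s\le2$, any new interior point can serve as $a_j$.
If $s\ge3$, apply Lemma \ref{cone}(i) with $n=\lceil s/2\rceil-1$. This creates a
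point $a_j$ of angle at least $s\pi$, and takes less than $s\pi$ from the old
point. Thus (M) holds. \qed

\section{Proof of Theorem \ref{main}: sufficiency}

Starting from $P$, we construct a sequence of closed polygons with vertices in $L$,
all of whose conjugates span membranes. At each step the winding number is
unchanged, or decreases by a sum of indicator functions of copies. The last polygon
will be as in Lemma \ref{rect}. By Lemmas \ref{par} and \ref{rect}, the indicator
function of $P$ is then almost everywhere a sum of indicator functions of triangles
similar to $T$, and such triangles form a tiling.

\medskip\noindent
{\bf Step 1: slits.} Let $S_\si$ be the membranes given by (M). The image of an
interior vertex of a membrane can be moved slightly without changing any angle. So
we may assume that for each $j>N$ there is a $V_j\in L$ such that $a_j\in S_\si$
lies over $\si(V_j)$ for every $\si$.

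Take an index $j>N$, and a rational inner point $X$ of $V_1V_2$ not used before. In
each $S_\si$, join the boundary point corresponding to $X$ to $a_j$ by a simple
arc. We require that its inner points avoid the boundary, the points $a_i$ and all
points of angle greater than $2\pi$. We also require that its image consist of
segments alternately parallel to $z_\si$ and $1$, beginning with $z_\si$. By
inserting short segments we make their number the same for all $\si$. Approximating
the coordinates of the intermediate segments by elements of $K$, we find one broken
line from $X$ to $V_j$, with vertices in $L$, whose conjugates all lift to such
arcs.

Cut the membranes along these arcs, and let the polygon run along the broken line
and back. Then $V_j$ becomes a vertex. Move $F_j$ by a map $w\mapsto\mu w+\nu$ so
that it has centre $V_j$ and begins with the side leaving $V_j$. Its $\si$-angle is
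a multiple of $\pi$, and it does not change, since the conjugate map is affine and
preserves orientation. We do this for every $j>N$.

The group $G=\zz^3/\zz(1,1,1)$ is a triangular lattice. Denote the images of the
unit vectors by $\al,\be,\ga$. The neighbours of $0$, in cyclic order, are
$\al,-\be,\ga,-\al,\be,-\ga$. Each element of $G$ determines a direction modulo
$\pi$. We label each side of our polygon by an element of $G$ giving its direction,
according to two rules. At $V_j$, the label of the incoming side is that of the
outgoing side plus the vector of $F_j$. At the other vertices, the labels differ by
$\pm\al$. The differences of the second kind cancel in pairs along each slit, so
such a labelling exists by (E).

\medskip\noindent
{\bf Step 2: the fans.} Shrink the successive triangles of $F_j$ towards $V_j$ by
small, rapidly decreasing positive rational factors, and remove them in turn. Each
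one has a side on the side of the current polygon that leaves $V_j$. By (M), its
conjugate fits into the corner of $S_\si$, and we remove it from $S_\si$ as well.

Suppose that the outgoing side has label $g$, and that the triangle has angle
$\omega$ at $V_j$ and angle $\omega'$ at its other vertex on that side. We give the
two new sides the labels $g+\omega$ and $g-\omega'$. The three labels are mutual
neighbours in $G$.

After the last triangle, the two sides at $V_j$ have equal labels, so they are
collinear, and we omit $V_j$. If the corner of $S_\si$ has been used up exactly,
the rest of $S_\si$ is a membrane for the new polygon. Otherwise we apply
Lemma \ref{cone}(ii). When this has been done for all $j$, \emph{the labels of any
two consecutive sides are neighbours in $G$.}

\medskip\noindent
{\bf Step 3: reduction to two labels.} Draw $G$ with edges of length $1$. Choose a
point $o$ near the midpoint of $0$ and $\al$ whose distances from the lattice
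points are distinct. If $g\ne0,\al$, then the neighbours of $g$ that are closer to
$o$ than $g$ form an arc of the hexagon around $g$, with at least two elements.
Indeed, $g+e$ is closer if and only if $\langle e,o-g\rangle>1/2$. If $|o-g|>1$,
this holds on an arc of more than $120^\circ$. In the remaining two cases $g$ is a
common neighbour of $0$ and $\al$.

Let $g$ be the label farthest from $o$, suppose $g\ne0,\al$, and let $AB$ be a side
with label $g$. The labels of the preceding and the following side lie on the arc
just described. Join them by a walk $g_0,g_1,\dots,g_r$ on this arc, with $r\ge1$.
Divide $AB$ into $r$ equal parts, and each part into $n$ equal segments. On each
segment of the $i$th part erect, to the left of $AB$, the triangle whose other
sides have labels $g_{i-1}$ and $g_i$. These \emph{teeth} are copies. The first leg
of a tooth has its label in $g+\{\al,\be,\ga\}$, and the second in
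$g-\{\al,\be,\ga\}$.

In every conjugate the teeth stand to the left of the side, and each lies in the
strip over its base parallel to either of its legs. So the teeth of one row do not
overlap, and a line of direction $g_i$ separates the $i$th row from the next. For
large $n$, therefore, different teeth can meet only at endpoints of their bases.
Moreover, they lie in a thin trapezoid along $\si(A)\si(B)$ with legs on the lines
of the two neighbouring sides, and this trapezoid lifts to $S_\si$. Hence the teeth
can be removed from all the membranes.

If the leg at $A$ has label $g_0$, we omit $A$ as in Step 2, and similarly at $B$.
Consecutive labels are still neighbours. In particular, where the $i$th row meets
the next, one of the two legs has label $g_i$ and the other $g_{i-1}$ or $g_{i+1}$.

We have removed a side with label $g$ and introduced only labels closer to $o$.
After finitely many such operations only the labels $0$ and $\al$ remain. Then the
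sides are alternately parallel to $1$ and $z$, as required. \qed

\section{Proof of Corollary \ref{alg}}

(i) Conditions (E) and (M) depend only on the sequences of angles in the fans.
There are finitely many sequences with the required sums, and they can be listed.

By \eqref{GB}, a membrane spanned by $\si(P)$ has fewer than $N/2$ interior points
of angle greater than $2\pi$. As noted above, we may assume that the angle is $\pi$
along the sides. We may also assume that these interior points have distinct images,
off the lines of the sides of $\si(P)$. Fix $N$ points in each bounded region of
this arrangement of lines. Composing with a piecewise linear homeomorphism that
fixes the lines, we move the images to some of these points, without changing any
angle. Triangulate the regions, using these points as vertices. The membrane is
then glued from the triangles, each taken as many times as the winding number
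prescribes. So we can list all possible systems of angles.

Fewer than $|\Sigma|N/2$ of the fans with $j>N$ can have a $\si$-angle greater than
$2\pi$ for some $\si$. There are finitely many choices for these fans and for
$F_1,\dots,F_N$, and for each choice we can test (M). The other fans do not affect
(M). Their multiplicities are subject only to (E), which is a system of linear
equations in nonnegative integers, and its solvability is decidable.

(ii) Normalize $P$ as in Theorem \ref{main}. If it has a rational tile, then its
vertices lie in a cyclotomic field. We can test this, and find an $m$ such that
they lie in $\qq(e^{2\pi i/m})$. Let $x_1\pi,x_2\pi,x_3\pi$ be the angles of a
rational tile, and let $k\equiv1\pmod m$ be prime to the denominators. The
automorphism given by $k$ fixes $P$. Its complex conjugate reverses the orientation
of $P$, and so is not in $\Sigma$, by (M). Hence
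$$\{kx_1\}+\{kx_2\}+\{kx_3\}=1.$$
For fixed $m$, these values $\{kx\}$ become uniformly distributed as the
denominator of $x$ grows, with an effective error given by inclusion--exclusion.
The three means cannot all be near $1/2$, so one of the denominators, say that of
$x_3$, is effectively bounded. Multiply $m$ by it. Then $\{kx_1\}<1-x_3$ for all
the remaining $k$, which bounds the denominator of $x_1$. Finitely many triangles
are left, and we apply (i). \qed

\section{Proof of Lemma \ref{KEB}}

The vertices $0,1,1+\zeta,\dots$ of $R_N$ lie in $L$ if and only if $\zeta\in L$.
In that case $\si(R_N)$ is a regular star polygon.

Suppose (M). The signed area of $\si(R_N)$ is positive, so $0<k_\si<N/2$. Near a
vertex, the winding number is $1$ in an angle of size $\pi-2\pi k_\si/N$ and $0$
outside it. So this is the angle at each corner of the membrane. For $j\le N$, the
$\si$-angle of $F_j$ is positive, at most this angle, and congruent to it modulo
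$\pi$. This gives (K). Now \eqref{GB} shows that
$\sum_{a\notin\partial S}(A(a)-2\pi)\le2\pi(k_\si-1)$, which gives (B).

Conversely, suppose (K) and (B). The cone over $\si(R_N)$ from its centre is a
membrane with an interior point of angle $2\pi k_\si$. Repeated use of
Lemma \ref{cone}(i) at this point yields (M).

The last assertion of the lemma follows from Section 2. \qed

\section{Proof of Theorem \ref{reg}}

Call $T$ \emph{special} if it has an angle $\de_N$ or $2\pi/N$.

\medskip\noindent
{\bf Special triangles.} Let $\al$ be this angle, so that $z=-\rho\bar\zeta$ or
$z=\rho\zeta$, where $\rho$ is the ratio in (i). If $T$ tiles $R_N$, then $\rho$ is
algebraic, $\zeta\in L$ and $K=\qq(\rho,\cos(2\pi/N))$. Every real conjugate of
$\rho$ is of the form $\si(\rho)$. Since $\im z_\si=\si(\rho)\im\si(\zeta)$, it is
positive by (K).

Conversely, let $\rho$ be totally positive. Then $\rho\in\qq(\rho^2)$, as otherwise
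$-\rho$ would be a conjugate. So $\zeta\in L$ and $\im\si(\zeta)>0$ for all $\si$.
If $\al=\de_N$, take $N$ vectors $(1,0,0)$ and one vector $(0,N,N)$. If
$\al=2\pi/N$, take $N$ vectors $(0,1,1)$ and one vector $(N,0,0)$. The last vector
has $s^\si=2k_\si$, and (E), (K) and (B) hold.

\medskip\noindent
{\bf The triangles in (ii) and (iii).} The axes of symmetry cut $R_N$ into triangles
of type (ii). For a row of Table \ref{yes} we have $2\al=\de_N$, and so
$\zeta=-e^{-2i\al}\in L$. Take $N$ vectors $(2,0,0)$ and the vectors listed, whose
sum is $(0,2N,2N)$. Then (E) holds. Condition (K) holds because every $\al_\si$ is
acute, and (B) is verified in the table.

\medskip
From now on we fix a tiling of $R_N$ by a triangle $T$ that is not special. We have
to show that (ii) or (iii) holds. We measure angles in units of $\pi$, and put
$\de=1-2/N$.

\medskip\noindent
{\bf $T$ is rational.} Suppose not. Then the vectors at the vertices, together with
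$(1,1,1)$, span a space of dimension at most two. We may assume that the vector at
$V_1$ is $g(a,b,0)$, where $a\ge b$ are coprime. Modulo $(1,1,1)$, all the vectors
are multiples of this one and their sum is zero. So one of them is a negative
multiple. Subtracting its least coordinate from each coordinate, we get a vector
$j(0,a-b,a)$, where $j$ is a positive integer. Its angle $j(a-\de/g)$ is $\de$, $1$
or $2$.

As $0<\de/g<1$, this forces $a=1$. Then $b\in\{0,1\}$, and so $\omega=\de/g$ or
$1-\omega$ is an angle of $T$. Since $T$ is not special, $g\ge2$ and
$1/2<1-\omega<1$. Now $j(1-\omega)\in\{\de,1,2\}$ gives either $1-\omega=\de$, or
$\omega=1/3$ and $N=6$. In both cases $T$ is special, a contradiction.

\medskip\noindent
{\bf The vertices of $R_N$.} Let $N\ne6$. By \cite[Theorem 2]{L3}, at most two
pieces meet at a vertex of $R_N$. As $T$ is not special, they are two pieces with
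angle $\de/2$, and $T$ has only one such angle, say $\al$.

Let $N=6$. Then at least three pieces meet at each vertex, since $T$ has no angle
$1/3$ or $2/3$. So some angle $\al$ is repeated there. By (K), a repeated angle
satisfies the hypothesis of Lemma \ref{gap} with $m=6$ and $t=1/3$, and hence equals
$1/6$. A second angle occurring at this vertex would be $1/6$ or $1/3$, and $T$
would be special. So every vertex is filled by four angles $\al$.

In both cases $\be+\ga=t:=1/2+1/N_0$, where $N_0=N$ if $N\ne6$, and $N_0=3$ if
$N=6$. For the vectors with $j>N$ put $x=q-p$ and $y=r-p$, and let $s\in\{1,2\}$ be
the angle. By (E),
\begin{equation}\label{sum}
\sum x=\sum y=2N\quad(\text{or }4N,\text{ if }N=6).
\end{equation}
No vector has $x=y>0$. Indeed, $xt=s-p\in\{1,2\}$ would give $t=2/3$ and $N_0=6$.

\medskip\noindent
{\bf Case I:} $m\be\notin\zz$, where $m=\operatorname{lcm}(2,N)$. Then there is a
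$\si$ with $k_\si=1$, $\al_\si=\al$ and $\be_\si\ne\be$. Exchanging $\be$ and $\ga$
if necessary, write $\be_\si-\be=1/e>0$. By (B), $s^\si\in\{1,2\}$ for all $j>N$,
while $s^\si-s=(x-y)/e$. So a vector with $x\ne y$ has either $x-y=e$ and
$(s,s^\si)=(1,2)$, or $x-y=-e$ and $(s,s^\si)=(2,1)$.

By \eqref{sum}, the two kinds occur equally often, and some pair of vectors of
different kinds has sum $(u,v,v)$ with $v>u$. Then $(v-u)t=3-u$. As $1/2<t<1$ and
$t\ne2/3$, we get $u=0$ and $(N,v)=(4,4)$ or $(10,5)$. The two vectors are
$(0,r+e,r)$ and $(0,v-r-e,v-r)$, and
$$e\be+rt=1,\qquad e\ga_\si+(v-r-e)t=1.$$
Hence $r$ and $v-r-e$ belong to $\{0,1\}$.

For $N=4$, the solutions with $4\be\notin\zz$ are $\be=1/8$, $1/3$ and $1/12$. They
are in Table \ref{yes}. For $N=10$ we get $(\be,e)=(1/4,4)$ or $(2/15,3)$. The first
is impossible, since $\be_\si=1/2$ has a different denominator. In the second, $T$
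is $6:2:7$. The vectors of the two kinds are $(0,4,1)$ and $(0,1,4)$, and by
\eqref{sum} each occurs at least four times. The conjugate $3:11:1$ has $k_\si=3$
and gives $(0,4,1)$ the angle $3$. This contradicts (B).

\medskip\noindent
{\bf Case II:} $m\be\in\zz$. If $N_0=3$, then $T$ is special; so $N\ne3,6$. If $N$
is even, let $\be\le\ga$. If $N$ is odd, exactly one of $N\be$ and $N\ga$ is an
integer, and we let it be $N\be$. Put $b=N\be$. If $b=1$, we have (ii). As $T$ is
not special, $b\ne2$. Let $b\ge3$.

Suppose first that $N$ is odd and $b=(N+1)/2$, so that $\ga=1/(2N)$. For $N=5$ this
triangle is special, so $N\ge7$. We show that $4x-3y\le0$ for every vector, contrary
to \eqref{sum}. Adding $(1,1,1)$ if necessary, we have
$(N-2)p+(N+1)q+r=4N$. With $j=4-p-q$ this gives
$$4x-3y=4q-p-3r=7(q-p)-3jN.$$
The claim is clear if $q=0$ or $j\ge1$. If $j=0$, then $r=8-3q$, and so
$q\le2\le p$. If $j<0$ and $q\ge1$, then $N=7$ and the vector is $(4,1,0)$, for
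which $4x-3y=0$.

In the remaining cases we use that (K) implies
\begin{equation}\label{ineq}
(kb\bmod N)<N/2+k\qquad\text{for }0<k<N/2,\ \gcd(k,N)=1.
\end{equation}
We have $b\le(N+3)/4$. This follows from $\be\le\ga$ if $N$ is even, and from
\eqref{ineq} with $k=2$ if $N$ is odd. So $N\ge9$. By \cite[Theorem 1]{L3}, $N\le24$
or $N\in\{30,42\}$. For each such $N$ and for $b=3,4,\dots$ in turn, the following
list gives a $k$ violating \eqref{ineq}, or a star.
$$\begin{array}{llllll}
9:* & 10:3 & 11:3 & 12:* & 13:4,3 & 14:*,3\\
15:4,* & 16:5,3 & 17:5,3,3 & 18:5,*,7 & 19:5,4,3 & 20:*,*,3\\
21:*,4,4,* & 22:7,5,3,3 & 23:7,4,3,3 & 24:7,5,*,* & &
\end{array}$$
$$30:*,7,*,*,*,7\qquad\qquad 42:11,*,*,5,5,5,*,*,11.$$
Seven of the nineteen stars are in Table \ref{yes}. The other twelve are in
Table \ref{no}.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l|c|c|c}
$N$ & $\al:\be:\ga$ & vectors & $\lambda$ & count & $k$\\ \hline
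15 & $13:8:9$ & (0,3,4), (4,1,0) & $4x-3y$ & &\\
20 & $9:4:7$ & (0,5,0), (4,1,0), {\bf (0,3,4)} & $y$ & 10 & 7\\
21 & $19:6:17$ & (0,7,0) & $y$ & &\\
21 & $19:12:11$ & (0,7,0) & $y$ & &\\
24 & $11:6:7$ & (0,4,0), {\bf (0,1,6)} & $y$ & 8 & 5\\
30 & $14:3:13$ & (0,10,0), (0,7,3), (3,6,0) & $2y-x$ & &\\
30 & $14:5:11$ & (0,6,0), {\bf (0,1,5)} & $y$ & 12 & 7\\
30 & $14:7:9$ & (0,3,1), (3,0,2) & $3y-x$ & &\\
42 & $10:2:9$ & (0,6,1), $(p,21-5p,0)$, {\bf (0,3,4)} & $6y-x$ & 20 & 11\\
42 & $20:5:17$ & (0,5,1) & $2y-x$ & &\\
42 & $20:9:13$ & (0,5,3) & $3y-2x$ & &\\
42 & $10:5:6$ & (0,3,1), (3,0,2), {\bf (0,0,7)} & $3y-x$ & 8 & 5
\end{tabular}
\caption{the excluded triangles}\label{no}
\end{table}

In each row of Table \ref{no}, solving $p\al+q\be+r\ga\in\{1,2\}$ shows that every
vector is, modulo $(1,1,1)$, a nonnegative multiple of a listed one. The linear form
$\lambda$ is positive only on the bold vector, whose angle is $2$. On the other
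hand, $\sum\lambda(x,y)=2N\lambda(1,1)>0$ by \eqref{sum}. This excludes the rows
without a bold vector. In the other rows the bold vector occurs at least as often as
the column ``count'' says. For the conjugate with $k_\si=k$ its angle is $3$. The
count exceeds $k-1$, which contradicts (B). \qed

\section{Proof of Corollary \ref{rat}}

We have to find the rational triangles in Theorem \ref{reg}(i). The isosceles ones
with $\rho=1$ are the first and third triangles of \eqref{three}. Total positivity
of $\rho$ is preserved by conjugation. A triangle of type (i) with an angle $2\pi/N$
has a conjugate with an angle $\de_n$, where $n$ is the order of $-\zeta$. So it is
enough to consider triangles with angles $\de_n$, $x\pi$, $(2/n-x)\pi$, where
$x<1/n$. By (K), Lemma \ref{gap} applies with $m=\operatorname{lcm}(2,n)$ and
$t=2/n$.

If $n\ge6$, the lemma shows that $n$ is odd and $x=1/(2n)$. The ratio of the sides
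is then $1+2\cos(\pi/n)$, which has the negative conjugate $1-2\cos(2\pi/n)$.

If $n=5$, then $30x\in\zz$, and $k=11$ leaves $x=1/30$ and $1/10$. If $n=4$, then
$12x\in\zz$, and $k=5$ leaves $x=1/12$. If $n=3$, then $12x$ or $30x$ is an integer,
and $k=7,13,19$ leave $x=1/30$, $1/12$, $1/6$ and $7/30$. The ratios that occur are
$$2,\qquad 2+\sqrt3,\qquad \frac{3+\sqrt5}{2},\qquad
\frac{\sin(11\pi/30)}{\sin(\pi/30)},\qquad\frac{\sin(13\pi/30)}{\sin(7\pi/30)}.$$
They are totally positive; the last two and their reciprocals form a full set of
conjugates. The value $x=1/6$ gives the second triangle of \eqref{three}. Finally,
$-\zeta$ has order $3,4,5$ for $N=6,4,10$ respectively, and passing to conjugates
gives the list. \qed

\section{Proof of Lemma \ref{par}}

As in the work on similar rectangles \cite{FR,LS} and right triangles \cite{Sz}, we
exploit the closure properties of the set of ratios that can be tiled.

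Let $u,v,w$ denote the three sides of $T$, in any order. Let $Q_{uv}$ be the set of
positive $r\in K$ such that $T$ tiles the parallelogram with sides $ru$ and $v$
whose angle is that of $T$ between $u$ and $v$. This set contains $1$, and is closed
under addition and under multiplication by positive rationals. If $r\in Q_{uv}$,
then
\begin{equation}\label{rules}
1/r\in Q_{vu},\qquad ru^2/v^2\in Q_{vu},\qquad r+1/n\in Q_{uw}\quad(n=1,2,\dots).
\end{equation}
The first two statements follow by scaling. For the third, attach a triangle
congruent to $T$ to each end of the parallelogram with sides $nru$ and $v$. This
shows that $nr+1\in Q_{uw}$.

Let $C_{uv}$ be the closure of $Q_{uv}$ in $A=K\otimes\rr$, which is a product of
copies of $\rr$ and $\cc$. By \eqref{rules}, $C_{uv}=C_{uw}$. If $r\in Q_{vu}$, then
$(1/r+1/n)^{-1}\in Q_{wu}$, and so $C_{vu}=C_{wu}$. Hence the six closures are one
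and the same convex cone $C$. It contains the inverse of each of its invertible
elements, and it is invariant under multiplication by the numbers $u^2/v^2$.

Let $H=\{g\in K\setminus\{0\}:gC\subset C\}$. Then $H\subset C$, so $H$ consists of
positive numbers. It is closed under sums and products. It is closed under inverses
too, because $r/g=(gr^{-1})^{-1}$. It contains the positive rationals and the
numbers $u^2/v^2$, which generate $K$. So the ring $H-H$ is all of $K$.

We now use the Bernstein polynomial of a square, a standard device for such
semirings. For $g,h\in H$,
$$(g-h)^2+\frac{4gh}{n}=(g+h)^{2-n}\sum_{j=0}^n\binom nj
\Big(1-\frac{2j}{n}\Big)^2g^jh^{n-j}\in H.$$
Thus $C$ contains all squares of $K$, and hence all squares of $A$. If a real
embedding is not in $\Sigma$, then it makes some $u^2/v^2$ negative, so $C$ contains
the whole corresponding factor $\rr$. Therefore $C$ contains every element of $A$
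whose coordinates at $\Sigma$ are nonnegative.

It follows that a $\Sigma$-positive $r$ is an interior point of $C$. So it lies
inside a full-dimensional simplex with vertices in $Q_{uv}$. Its barycentric
coordinates are positive rationals, and thus $r\in Q_{uv}$. \qed

\section{Proof of Lemma \ref{rect}}

We use coordinates in the bases $1,z$ and $1,z_\si$, so that all sides are
horizontal or vertical. The plan is to shrink one conjugate at a time, while the
others hardly move. We cannot delete a side when it vanishes in one conjugate, since
it need not be short in the others. So we first show how to carry superfluous sides
out of the way.

\medskip\noindent
{\bf Codes and cuts.} A \emph{code} is a cyclic sequence $c=(c_1,\dots,c_{2m})$ of
real numbers. It describes the closed polygon whose $j$th side lies on the line
$y=c_j$ for odd $j$, and on $x=c_j$ for even $j$. This side has signed length
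$\ell_j=c_{j+1}-c_{j-1}$. The code is \emph{generic} if all $\ell_j\ne0$.

A \emph{cut} changes one $c_j$ with $\ell_j\ne0$ so that the side moves to its left,
by any distance. It subtracts the indicator function of a rectangle from the winding
number. We write $c\Rightarrow c'$ if for every $\ep>0$ each generic code close
enough to $c$ can be transformed by cuts, through generic codes, into a code within
$\ep$ of $c'$. This relation is transitive, and it holds if $c'$ arises from $c$ by
a cut.

A side with $\ell_j=0$ is \emph{free} if $c\Rightarrow c$ can be realized with
either prescribed sign of the final $\ell_j$. This happens in the following two
cases.
\begin{enumerate}[{\rm (a)}]
\item The sides $j-1$ and $j+1$ are nonzero and point in the same direction. Small
cuts of these two sides change $\ell_j$ in opposite senses. We call such a side $j$
a \emph{mark}.
\item Also $\ell_{j+1}=0$, and the sides $j-1$ and $j+2$ are nonzero and form a
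right turn. Say they point east and south. A small cut of side $j-1$ makes side $j$
point south. A small cut of side $j+2$ makes side $j+1$ point east, and then a cut
of side $j+1$ makes side $j$ point north.
\end{enumerate}

\noindent
\emph{Claim. Let side $j$ be free. Delete $c_j,c_{j+1}$ and replace any remaining
term $c_i$ by $c_i,t,c_i$, where $t$ is arbitrary. If $c'$ is the resulting code,
then $c\Rightarrow c'$.}

\smallskip
Take $j+2\le i<j+2m$. We move the sides $j,j+1,\dots,i-2,i-1$, in this order, to the
coordinates
$$c_{j+2}\pm\ep,\quad c_{j+3}\pm\ep,\quad\dots,\quad c_i\pm\ep,\quad t+\ep.$$
Here $\ep$ is small, but much larger than the initial errors. After side $l<i-1$ has
been moved, side $l+1$ has length about $\mp\ep$, with the sign at our disposal. So
we can choose the signs, going backwards, so that each move after the first is a
cut. The first move needs a certain sign of $\ell_j$, which can be arranged
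beforehand because side $j$ is free. A slight perturbation keeps all codes generic.
This proves the claim.

Thus a mark can be moved to any inner point of any nonzero side. It can also be
turned into a pair of zero sides at a vertex, and a pair as in (b) can be turned
into a mark. Moving a mark once around the polygon shifts all indices by two. So the
indexing does not matter as long as a mark is present.

\medskip\noindent
{\bf Shrinking one membrane.} Let $S$ be a membrane spanned by $\si(\Ga)$, with
angle $\pi$ along the sides. Draw the horizontal and vertical lines through the
images of the corners and of the points of angle greater than $2\pi$. Their
preimages divide $S$ into cells, each mapped homeomorphically onto a rectangle. A
disc divided into at least two such cells has a cell that meets the boundary in a
single arc, of one, two or three edges. Removing it leaves a disc. So we can remove
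cells one at a time until only one is left.

To the boundary of each intermediate disc we assign the code that has one side for
each maximal straight run, and a zero side at each point where the path reverses. We
show that the removal of a cell can be followed by $\Rightarrow$, at the cost of at
most two marks.

First move all marks to an edge not belonging to the cell. Let $e$ be an edge of the
arc, the middle one if there are three. At an endpoint of $e$ where the arc ends,
insert a mark if the boundary goes straight on, and a pair of zero sides if it turns
left. Insert nothing if it turns right or reverses. Now $e$ is a whole side, and we
move it across the cell by a cut.

At the endpoints just considered we obtain the code of the new boundary. At an
endpoint of $e$ where the arc continues, the adjacent run loses one edge. If this run
vanishes, there are three possibilities. We obtain a zero side at a reversal, as
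required; or a mark; or, if the run had a reversal at its far end, a pair of zero
sides at a right turn. By (b), the last can be turned into a mark.

Consequently, if $c$ is the code of $\si(\Ga)$ with sufficiently many marks added,
then $c\Rightarrow c'$, where $c'$ is a rectangle whose first side is the bottom one
and whose marks are all on the top side. Every code near $c'$ satisfies
\begin{equation}\label{hist}
c_2>c_4>\dots>c_{2m},\qquad c_j>c_1\quad(j=3,5,\dots,2m-1).
\end{equation}

\medskip\noindent
{\bf All conjugates together.} Put enough marks for all $\si$ at rational division
points of one side of $\Ga$. Apply small cuts to the parts of this side, with
distinct displacements in $K$ that have the correct sign in each conjugate. We get a
generic code over $K$, each of whose conjugates can be brought to the form
\eqref{hist} by some sequence of cuts through generic codes.

Carry out these sequences one after another. While side $j$ is cut in one conjugate,
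cut side $j$ by a tiny amount in each of the others. This is possible because the
codes are generic. There are finitely many requirements, all of them strict
inequalities. So they survive the tiny cuts, and they still hold when the
displacements at each step are replaced by the conjugates of a suitable element of
$K$.

Each step is now a cut in all conjugates. Hence the rectangle subtracted has a
$\Sigma$-positive ratio of sides. The final code satisfies \eqref{hist} in all
conjugates. So it bounds the union of the rectangles
$[c_{j+1},c_{j-1}]\times[c_1,c_j]$, $j=3,5,\dots,2m-1$, whose sides are
$\Sigma$-positive. \qed

\section{Proof of Lemma \ref{gap}}

Let $e\mid n$. The numbers $k=1+jmn/e$ $(0\le j<e)$ give $e$ equally spaced values
of $kx$ modulo $1$. We must discard those $k$ that share a prime with the
denominator of $x$. Such a prime divides $e$ and does not divide $mn/e$. The
remaining values lie in $(0,t)$, so they leave a gap longer than $1-t$ on the
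circle.

Let $e$ be prime. If $e\mid mn/e$, in particular if $e=2$, nothing is discarded and
$t>1-1/e$. Otherwise one value is discarded and $t>1-2/e$. This proves the first two
assertions.

If $m=6$, it also shows that $n$ has no prime factor other than $2$ and $5$, and
that $25\nmid n$. For $e=4$ and $e=10$ the gaps would be at most $1/4$ and $1/5$,
which is less than $1-t$. So $n\in\{1,2,5\}$. \qed

\end{document}
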